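# Diffusion Monte Carlo converges uniformly in time at the Monte Carlo rate: a sharp criterion, Coulomb systems, and the stability conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Diffusion Monte Carlo (DMC) with a fixed number $N$ of walkers over an infinite time horizon. Assuming only a spectral gap, we give a necessary and sufficient condition for time-uniform convergence. Apart from one explicit failure event, the error is sub-Gaussian of size $N^{-1/2}$ and the bias is of order $1/N$. We show that this event is negligible for guided DMC applied to the nodeless ground states of atoms and molecules, with Coulomb interactions on the whole space. We also settle, for linear Gaussian walkers, the conjecture of Caffarel, Del Moral and de Montella that DMC converges uniformly exactly when the free evolution is stable. Stability is sufficient but not necessary. In the critical case, the same free evolution can converge in one harmonic well and diverge in another.

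## 1. Introduction and results

### 1.1 Setting

Let $P$ be a Markov kernel on a standard Borel space, and let $G$ be a measurable function with values in $(0,1]$. Put
$$Qf=G\cdot Pf,\qquad \Phi(\mu)=\frac{\mu Q}{\mu(G)},\qquad \eta_n=\Phi^n(\eta_0).$$
DMC uses walkers $\xi_n^1,\dots,\xi_n^N$, with empirical measure $\eta_n^N$ and filtration $\mathcal F_n$. The $\xi_0^i$ are i.i.d. with law $\eta_0$. Given $\mathcal F_{n-1}$, the $\xi_n^i$ are i.i.d. with law $\Phi(\eta^N_{n-1})$. That is, each new walker selects a parent with probability proportional to $G$ and then moves by $P$.

We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Constants $c,C>0$ may change from line to line. They may depend on the model and on $\eta_0$, but not on $N$ or on time.

Ground states are computed by letting $n\to\infty$ with $N$ fixed. The basic question is therefore whether
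$$\sup_{n\ge0}\|\eta_n^N(f)-\eta_n(f)\|_p\le C_p\|f\|\,N^{-1/2}.\tag{1.1}$$
This rate cannot be improved, even at $n=0$.

### 1.2 Previous results

- Sharp uniform bounds are classical under strong mixing assumptions, which essentially describe compact models [DGu, DM, DR, Ro]. Journel and Rousset [JR] prove sharp concentration in continuous time when the principal eigenfunction is bounded above and below. They state the removal of this restriction as an open problem. For Brownian motion killed at the boundary of a bounded domain, a uniform $1/N$ weak error is proved in [CCJS].
- On non-compact spaces, [Wh, DMO] bound the asymptotic variance, [vH] proves consistency of time averages, and [CV] proves convergence of stationary Fleming–Viot systems under a Lyapunov condition.
- Caffarel, Del Moral and de Montella [CDM] obtain the uniform rate $N^{-\beta/2}$ for some unspecified $\beta\in(0,1]$. They assume that $P$ has a Lyapunov function and that $G$ is a decreasing function of it outside a compact set. For $P(x,\cdot)=\mathcal N(Ax,B)$ and $G=e^{-x'Sx/2}$, they require $A'SA<S$. In dimension one they prove divergence when $A^2>1$. They leave open the case $A=1$, which is that of Brownian walkers. They conjecture that, for wells centred at the origin, stability of $P$ is necessary and sufficient for uniform convergence.
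- Del Moral and Gerber [DGe] need no stability when the potential is confining. With probability $1-q$, they bound the maximal error up to time $T$ by $Cz\log(1+1/z)$, where $z^2=(1+\log(T/q))/N$. This covers exponentially long horizons, but does not decide (1.1).

To my knowledge, (1.1) was not known for the harmonic oscillator, and no time-uniform convergence theorem was known for a many-electron Coulomb system.

### 1.3 A necessary and sufficient condition

We assume the following spectral gap.

**(Gap)** There are $\lambda>0$, $r\in(0,1)$, $C_0\ge1$, a bounded function $h>0$ and a probability measure $\pi$ such that $\bar Q=Q/\lambda$ satisfies
$$\|\bar Q^nf-\pi(f)h\|\le C_0r^n\|f\|\qquad\text{for all } n\ge0 \text{ and all bounded } f.$$

It follows that $\bar Qh=h$, $\pi\bar Q=\pi$, $\pi(h)=1$ and $\lambda\le 1$. We allow $\inf h=0$, and we assume no stability of $P$.

**Theorem A.** *Assume (Gap) and fix $\eta_0$. There is $\varepsilon>0$ with the following property. Call the population* lost *at time $n$ if $\max_i h(\xi_n^i)<e^{-\varepsilon N}$, and set*
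$$\ell_N=\sup_{n\ge 0}\mathbb P(\text{lost at time }n).$$
*Then for all $N,T\ge1$, $n\ge0$, $t>0$ and $\|f\|\le1$:*

*(a) Concentration:*
$$\mathbb P\big(|\eta_n^N(f)-\eta_n(f)|>t\big)\le Ce^{-cNt^2}+\ell_N .$$

*(b) Bias: with $\mathcal B(f)=-\sum_{j\ge0}\pi\big(\bar Q^j(f-\pi(f))\cdot\bar Q^j1\big)$,*
$$\Big|\mathbb E\eta_n^N(f)-\eta_n(f)-\frac{\mathcal B(f)}N\Big|\le C\Big(\frac1{N^{3/2}}+\frac{(n+1)r^n}N+\ell_N\Big).$$

*(c) Time averages:*
$$\Big\|\frac1T\sum_{k=n}^{n+T-1}\eta_k^N(f)-\pi(f)\Big\|_2\le C\Big(\frac1{\sqrt{NT}}+\frac1N+\frac{r^n}T+\sqrt{\ell_N}\Big).$$

*(d) Converse: for large $N$, $\ \sup_n\mathbb E|\eta_n^N(h)-\eta_n(h)|\ge c\,\ell_N$.*

Thus DMC converges uniformly in time if and only if $\ell_N\to0$. The condition is weak: it asks for just one walker at a point where $h$ is not exponentially small in $N$.

We say that DMC is **optimal** if (Gap) holds and $\ell_N\le Ce^{-N^\gamma}$ for some $\gamma>0$. In that case (1.1) holds for every $p<\infty$, and $\ell_N$ can be dropped from (b) and (c).

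### 1.4 Atoms and molecules

Consider $M$ electrons and finitely many nuclei with charges $Z_a>0$ at positions $R_a$, $a\ge1$. On $L^2(\mathbb R^d)$, with $d=3M$, let
$$H=-\tfrac12\Delta+U,\qquad U(x)=-\sum_{i,a}\frac{Z_a}{|x_i-R_a|}+\sum_{i<j}\frac1{|x_i-x_j|}.$$
Assume that $E_0=\inf\sigma(H)$ is smaller than $\Sigma=\inf\sigma_{\rm ess}(H)$. By Zhislin's theorem [Zh], this holds for every neutral or positively charged system. Let $\psi_0>0$ be the ground state. We impose no antisymmetry. So $\psi_0$ is the physical ground state for $M\le2$ (for example He, H$_2$, H$_3^+$) and the bosonic one for $M\ge3$.

We use a guiding function of Jastrow form,
$$\psi=e^{-\phi},\qquad \phi(x)=\sum_{i,a}J_a(|x_i-R_a|)+\sum_{i<j}J_0(|x_i-x_j|),$$
where all the $J$'s are in $C^3[0,\infty)$. We assume:

- **(J1)** Kato's cusp conditions hold: $J_a'(0)=Z_a$ for $a\ge1$, and $J_0'(0)=-\frac12$.
- **(J2)** For $a\ge0$, as $s\to\infty$, we have $J_a(s)=\kappa_as+O(1)$, $J_a'(s)\to\kappa_a$ and $J_a'',J_a'''=O(1/s)$. Here $\kappa_0=0$ and $\kappa:=\sum_a\kappa_a>0$.
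- **(J3)** There is a Lipschitz function $\chi$ with $\phi-\chi$ bounded and $E_0<\inf\sigma_{\rm ess}(H-\frac12|\nabla\chi|^2)$.

Condition (J3) is Agmon's condition [Ag], which prevents the guide from decaying faster than $\psi_0$. Taking $\chi=\kappa\sum_i|x_i|$ shows that it holds whenever $M\kappa^2<2(\Sigma-E_0)$. Admissible guides therefore always exist, for example
$$J_a(s)=\frac{Z_as+\kappa_as^2}{1+s},\qquad J_0(s)=-\frac{s}{2(1+s)} .$$
For helium, $\Sigma=-2$ and $E_0\le-729/256$, so every $\kappa\in(0,0.9]$ is allowed.

Let $b=-\nabla\phi$ be the drift and $E_L=H\psi/\psi$ the local energy. Fix $\tau>0$. The algorithm starts from i.i.d. points $X_0^i$ whose law has an exponential moment, such as $\psi^2/\!\int\psi^2$. It then repeats two steps.

1. From each $X_n^i$, run an independent path segment $\xi_n^i$ of $dX=b(X)\,ds+dW$ for time $\tau$.
2. Draw $X_{n+1}^1,\dots,X_{n+1}^N$ independently among the end points, with probabilities proportional to $G(\xi_n^i)$, where $G(\omega)=\exp(-\int_0^\tau E_L(\omega_s)\,ds)$.

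We show below that $E_L$ is bounded. After adding a constant to $H$, we may assume $E_L\ge0$. This is then the model of §1.1 on the state space $C([0,\tau],\mathbb R^d)$.

**Theorem B.** *Under (J1)–(J3), DMC is optimal, with $\ell_N\le C\exp(-cN/\log^2N)$ for $N\ge2$. The energy estimator $\hat E_n=\frac1N\sum_iE_L(X_n^i)$ satisfies, for all $n,N,T$ and $p<\infty$,*
$$\|\hat E_n-E_0\|_p\le C_p\big(N^{-1/2}+r^n\big),\qquad |\mathbb E\hat E_n-E_0|\le C\big(N^{-1}+r^n\big),$$
$$\Big\|\frac1T\sum_{k=n}^{n+T-1}\hat E_k-E_0\Big\|_2\le C\Big(\frac1{\sqrt{NT}}+\frac1N+\frac{r^n}T\Big).$$

For this algorithm, Theorems A(b) and B prove the $1/N$ law for the population control bias that is used in practice [UNR]. Note that the weights are not confining and that $H$ has continuous spectrum.

### 1.5 The stability conjecture

Let $P(x,\cdot)=\mathcal N(Ax,B)$ on $\mathbb R^d$ with $B>0$, and let $\rho(A)$ be the spectral radius of $A$. Let $G=e^{-U}$, where the *well* $U\ge0$ is continuous, tends to infinity, and has at most polynomial growth. The *harmonic wells* are $U=x'Sx/2$ with $S>0$. As in [CDM], assume $\int e^{c|x|^2}d\eta_0<\infty$ for some $c>0$. We say that the walkers *escape* if $\min_i|\xi_n^i|\to\infty$.

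**Theorem C.**

*(a) If $\rho(A)<1$, DMC is optimal in every well. In harmonic wells, $\ell_N\le Ce^{-cN}$.*

*(b) If $\rho(A)>1$, then in every well and for every $N$ the walkers escape almost surely, and $\ell_N=1$.*

*(c) Let $\varrho$ be Lipschitz, positively homogeneous of degree one, and positive away from $0$. Suppose that $\varrho(Ax)\le\varrho(x)$ for all $x$, and that $U^{1/\alpha}-\varrho$ is bounded for some $\alpha>1$. Then DMC is optimal.*

*(d) Let $A=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$, $B=\begin{pmatrix}1&-1\\-1&2\end{pmatrix}$ and $s=(1,2)'$. DMC is optimal in the harmonic well $S=I$. For sufficiently small $\sigma>0$, in the harmonic well $S=ss'+\sigma I$ the walkers escape almost surely for every $N\ge2$.*

*In (c), and in (a) for harmonic wells, the uniform $L^p$ rate $N^{-1/2}$ also holds for each $f$ of polynomial growth.*

Part (c) covers harmonic wells with $A'SA\le S$, which includes the open case $A=1$ of [CDM]. It also covers Brownian walkers ($A=I$) in any polynomial well with positive definite leading form, including multiple wells.

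So the sufficiency half of the conjecture is true, and the necessity half is false. By (d), no condition on the free evolution alone can be both necessary and sufficient.

**Scope.** We treat time-homogeneous models with multinomial selection at a fixed period. We do not treat fixed-node DMC, guides violating (J3), or the error from discretising the diffusion. We do not track how the constants depend on the dimension.

## 2. Proof of Theorem A

We show that a good population stays good for an exponentially long time, while any population that is not lost recovers much faster than that. The error of a good population is then analysed with the telescoping sum of [DGu, DM]. It suffices to consider large $N$.

Put $v_j=\bar Q^j1$. Since $\bar Q^jh=h$, (Gap) gives
$$\frac h{\|h\|}\le v_j\le h+C_0r^j,\qquad \Phi^j(\mu)(h)=\frac{\mu(h)}{\mu(v_j)}\ge\frac{\mu(h)}{\mu(h)+C_0r^j}.\tag{2.1}$$
Set $\delta=\frac12\min(1,\eta_0(h))$ and $\delta_1=\delta/(2\delta+2C_0)$, so that $\delta_1\le\min(\delta,\frac14)$. Fix $m$ with $C_0r^m\le\delta/3$. If $\mu(h)\ge\delta$, then
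$$\Phi^j(\mu)(h)\ge2\delta_1\ \text{ for all } j\ge0,\qquad \Phi^m(\mu)(h)\ge\tfrac34.\tag{2.2}$$
In particular $\eta_n(h)\ge2\delta_1$ for all $n$. A lost population has $\eta_n^N(h)<e^{-\varepsilon N}$. This proves (d) for any choice of $\varepsilon>0$.

Call the population *healthy* at time $k$ if $\eta_k^N(h)\ge\delta$.

**Lemma 2.1 (persistence).** *There is $c_0>0$ such that the population is healthy at time $0$ with probability at least $1-Ce^{-c_0N}$, and such that the following holds for all $L\ge1$. If the population is healthy at time $k$, then with conditional probability at least $1-CLe^{-c_0N}$:*

- *$\eta^N_{k+j}(h)\ge\delta_1$ for all $0\le j\le L$;*
- *the population is healthy at time $k+j$ for every multiple $j\le L$ of $m$.*

*Proof.* The first statement is Hoeffding's inequality. Now let $\mu=\eta_k^N$ be healthy. We claim that for fixed $j$ and $t>0$,
$$\mathbb P\big(|\eta^N_{k+j}(g)-\Phi^j(\mu)(g)|>t\mid\mathcal F_k\big)\le C_{j,t}\,e^{-c_{j,t}N},$$
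uniformly in $\mu$ and in $\|g\|\le1$. This follows by induction on $j$, from Hoeffding's inequality and the bound
$$|\Phi(\nu)(g)-\Phi(\nu')(g)|\le\frac{|(\nu-\nu')(Qg)|+|(\nu-\nu')(G)|}{\nu'(G)} .$$
We apply the latter with $\nu=\eta^N_{k+j-1}$ and $\nu'=\Phi^{j-1}(\mu)$. By (2.1) and (2.2), $\nu'(G)=\lambda\nu'(v_1)\ge2\lambda\delta_1/\|h\|$.

Take $g=h/\|h\|$, $t=\delta_1/\|h\|$ and $j\le m$. Together with (2.2), this proves the lemma for $L=m$. Iterating over blocks of length $m$ gives the general case. ∎

**Lemma 2.2 (recovery).** *If $\eta_k^N(h)\ge a>0$ and $C_0r^L\le a/2$, then the population is healthy at time $k+L$ with conditional probability at least $\lambda^La/(4\|h\|)$.*

*Proof.* We have $\eta_j^N(G)\,\mathbb E[\eta^N_{j+1}(g)\mid\mathcal F_j]=\eta_j^N(Qg)$. Iterating gives the standard unbiasedness identity [DM]. For $g=h-\frac12$ it reads
$$\mathbb E\Big[\Big(\eta^N_{k+L}(h)-\tfrac12\Big)\prod_{j=k}^{k+L-1}\eta_j^N(G)\,\Big|\,\mathcal F_k\Big]=\lambda^L\eta_k^N\big(h-\tfrac12v_L\big)\ge\frac{\lambda^La}4,$$
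where the inequality uses (2.1). The product lies in $(0,1]$. Hence the variable inside the expectation is at most $\|h\|\,\mathbf 1\{\eta^N_{k+L}(h)\ge\frac12\}$. ∎

**Lemma 2.3.** *Choose $\varepsilon>0$ with $\varepsilon(1+\log\lambda/\log r)\le c_0/2$. For every multiple $n$ of $m$, the probability $\beta_n$ that the population is not healthy at time $n$ is at most $\ell_N+Ce^{-cN}$.*

*Proof.* A population that is not lost has $\eta_n^N(h)\ge a:=e^{-\varepsilon N}/N$. Let $L$ be the least multiple of $m$ with $C_0r^L\le a/2$. Then $L=\varepsilon N/|\log r|+O(\log N)$, and so
$$p:=\frac{\lambda^La}{4\|h\|}\ge N^{-C}e^{-c_0N/2}.$$
Let $q=CLe^{-c_0N}$. Lemma 2.1 gives $\beta_n\le q$ for the multiples $n<L$ of $m$.

At any time $n$, the probability of being neither healthy nor lost is at least $\beta_n-\ell_N$. Lemmas 2.1 and 2.2 therefore give
$$\beta_{n+L}\le q+\beta_n-p(\beta_n-\ell_N).$$
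By induction, $\beta_n\le\ell_N+q/p$ for every multiple $n$ of $m$. Finally, $q/p\le Ce^{-cN}$. ∎

### Expansion of the error

Fix $n$. If $n<N$, let $k_0=0$. Otherwise let $k_0$ be the largest multiple of $m$ not exceeding $n-N$. In both cases $n-k_0<N+m$. By Lemmas 2.1 and 2.3, the event
$$\Omega_n=\{\eta_k^N(h)\ge\delta_1\text{ for all }k_0\le k\le n\}$$
satisfies
$$\mathbb P(\Omega_n^c)\le\ell_N+Ce^{-cN}.\tag{2.3}$$

Let $\mu_0=\eta_0$ and $\mu_k=\Phi(\eta_{k-1}^N)$ for $k\ge1$. Since $G\le1$, we have $\mu_k(h)\ge\lambda\eta^N_{k-1}(h)$. Put $u_j=\bar Q^j(f-\pi(f))$, so that $\|u_j\|\le Cr^j$, and define
$$F_j(\mu)=\Phi^j(\mu)(f)-\pi(f)=\frac{\mu(u_j)}{\mu(v_j)} .$$
By (2.1), $|F_j(\mu)|\le Cr^j$ whenever $\mu(h)\ge\lambda\delta_1$. In particular $|\eta_n(f)-\pi(f)|\le Cr^n$.

For $0\le k\le n$, write $j=n-k$ and $I_k=\mathbf 1\{\mu_k(h)\ge\lambda\delta_1\}$. Define
$$g_{k,n}=I_k\frac{u_j-F_j(\mu_k)v_j}{\mu_k(v_j)},\qquad w_{k,n}=I_k\frac{v_j}{\mu_k(v_j)},$$
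$$X_{k,n}=(\eta_k^N-\mu_k)(g_{k,n}),\qquad Y_{k,n}=(\eta_k^N-\mu_k)(w_{k,n}).$$
The functions $g_{k,n}$ and $w_{k,n}$ are $\mathcal F_{k-1}$-measurable, where $\mathcal F_{-1}$ is trivial. They satisfy $\|g_{k,n}\|\le Cr^j$, $\|w_{k,n}\|\le C$ and $\mu_k(g_{k,n})=0$. Hence, by Hoeffding's inequality, for all $p\ge1$,
$$|X_{k,n}|\le Cr^j,\quad |Y_{k,n}|\le C,\quad \|X_{k,n}\|_p\le Cr^j\sqrt{p/N},\quad\|Y_{k,n}\|_p\le C\sqrt{p/N}.\tag{2.4}$$

Since $F_j(\mu_k)=F_{j+1}(\eta_{k-1}^N)$, we have
$$\eta_n^N(f)-\eta_n(f)=\sum_{k=k_0+1}^n\big[F_{n-k}(\eta_k^N)-F_{n-k}(\mu_k)\big]+\big[F_{n-k_0}(\eta^N_{k_0})-F_n(\eta_0)\big].$$
On $\Omega_n$, the $k$-th summand equals $X_{k,n}/(1+Y_{k,n})$, and $1+Y_{k,n}=\eta_k^N(v_j)/\mu_k(v_j)\ge c$.

If $n<N$, the last bracket is the corresponding term with $k=0$. If $n\ge N$, the last bracket is $O(r^N)$ on $\Omega_n$, and so is $\sum_{k\le k_0}|X_{k,n}|$. In both cases, on $\Omega_n$,
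$$\Big|\eta_n^N(f)-\eta_n(f)-\sum_{k=0}^nX_{k,n}(1-Y_{k,n})\Big|\le Cr^N+C\sum_{k=0}^n|X_{k,n}|\,Y_{k,n}^2.\tag{2.5}$$
Off $\Omega_n$, the left side is at most $C$, by (2.4).

*Proof of (a).* On $\Omega_n$ the error is at most $Cr^N+C\sum_k|X_{k,n}|$. By (2.4), this variable has $L^p$ norm at most $C\sqrt{p/N}$ for every $p\ge1$. It therefore exceeds $t$ with probability at most $Ce^{-cNt^2}$. Now add (2.3), noting that only $t\le2$ matters.

*Proof of (b).* We have $\mathbb EX_{k,n}=0$. The right side of (2.5) has expectation $O(N^{-3/2})$. Moreover,
$$N\,\mathbb E[X_{k,n}Y_{k,n}\mid\mathcal F_{k-1}]=I_k\Big(\frac{\mu_k(u_jv_j)}{\mu_k(v_j)^2}-\frac{\mu_k(u_j)\,\mu_k(v_j^2)}{\mu_k(v_j)^3}\Big).$$
Recall that $\pi(u_j)=0$ and $\pi(v_j)=\pi(h)=1$. So the right side differs from $\pi(u_jv_j)$ by at most $Cr^j\sum_\varphi|\mu_k(\varphi)-\pi(\varphi)|$. Here $\varphi$ runs over the four uniformly bounded functions $h$, $v_j$, $r^{-j}u_j$ and $r^{-j}u_jv_j$.

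By (a) and Hoeffding's inequality, $\mathbb E|\mu_k(\varphi)-\pi(\varphi)|\le C(N^{-1/2}+r^k+\ell_N)$. Sum over $k$, and use $\sum_{j>n}|\pi(u_jv_j)|\le Cr^n$ and (2.3).

*Proof of (c).* By (2.3)–(2.5), for every $l$,
$$\Big\|\eta_l^N(f)-\pi(f)-\sum_{k\le l}X_{k,l}\Big\|_2\le C\big(N^{-1}+r^l+\sqrt{\ell_N}\big).$$
The variables $\sum_{l=\max(k,n)}^{n+T-1}X_{k,l}$, indexed by $0\le k<n+T$, are martingale differences. The $k$-th has $L^2$ norm at most $Cr^{(n-k)_+}N^{-1/2}$. Their sum thus has $L^2$ norm at most $C\sqrt{T/N}$. Dividing by $T$ gives (c). ∎

## 3. A Perron–Frobenius lemma

The following fact is classical. We include the short proof.

**Lemma 3.1.** *Let $K$ be a bounded kernel on $\mathbb R^d$ with a strictly positive density, acting on bounded measurable functions. Suppose that its essential spectral radius is smaller than its spectral radius $\lambda$. Then $K$ satisfies (Gap).*

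*Proof.* By positivity, $\lambda$ belongs to the spectrum. All spectral points of modulus $\lambda$ are poles of the resolvent. Let $k$ be the order of the pole $\lambda$. The norm limit
$$\Pi=\lim_{z\downarrow\lambda}(z-\lambda)^k\sum_{n\ge0}z^{-n-1}K^n$$
is a nonzero positive kernel with $K\Pi=\Pi K=\lambda\Pi$. Hence $h=\Pi1$ is a strictly positive eigenfunction, and $\pi=\Pi(0,\cdot)/h(0)$ is an eigenmeasure equivalent to Lebesgue measure. Since $0<\Pi h=\lim(z-\lambda)^{k-1}h$, we get $k=1$ and $\pi(h)=1$.

Suppose that $Kg=\zeta g$ with $g\ne0$ and $|\zeta|=\lambda$. The two sides of $|Kg|\le K|g|$ have the same $\pi$-integral. So $g$ has constant phase almost everywhere, and $\pi(g)\ne0$. This forces $\zeta=\lambda$. The same argument applied to $g-\pi(g)h$ shows that $g=\pi(g)h$. Thus $\lambda$ is simple, and the rest of the spectrum lies in a smaller disc. ∎

## 4. Proof of Theorem B

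The main task is to show that selection cannot drive the population outwards against the drift. Far from the origin the weights still fluctuate by order one, because some particles remain close together. However, there is an almost radial direction along which the weights are nearly constant. An entropy estimate will show that selection barely affects the noise in that direction.

### 4.1 Geometry

The next lemma uses the cluster geometry familiar from many-body spectral theory.

**Lemma 4.1.** *The functions $b$ and $E_L$ are bounded, and $b(x)\cdot x/|x|\le-\kappa+o(1)$ as $|x|\to\infty$.*

*Moreover, for each $\theta>0$ there is $C_\theta$ with the following property. For every $x$ with $|x|\ge C_\theta$, there is a unit vector $e$ with $|e-x/|x||\le\theta$ such that, for $F=b$ and for $F=E_L$,*
$$\big|F(x+v)-F\big(x+v-(e\cdot v)e\big)\big|\le C_\theta\frac{|v|}{|x|}\qquad\text{for all } v\in\mathbb R^d.\tag{4.1}$$

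*Proof.* Write each vector $x_i-R_a$ or $x_i-x_j$ as $Lx-R$. Here $L$ belongs to a finite set of linear maps of norm at most $2$.

We have $E_L=U+\frac12\Delta\phi-\frac12|\nabla\phi|^2$. So $E_L$ and the components of $b$ are polynomials in functions $g(Lx-R)$, where $g(y)$ is a component of $J_a'(|y|)y/|y|$ for some $a\ge0$, or one of
$$\tfrac12J_a''(|y|)+\frac{J_a'(|y|)-Z_a}{|y|},\qquad J_0''(|y|)+\frac{2J_0'(|y|)+1}{|y|}.$$
We set $g(0)=0$, which defines $b$ and $E_L$ everywhere. By (J1) and (J2), each $g$ is bounded, and $|\nabla g(y)|\le C/|y|$ for $|y|\ge1$. Also $x\cdot\nabla\phi(x)=\kappa\sum_i|x_i|+o(|x|)$, and $\sum_i|x_i|\ge|x|$. This proves the first statement.

For each unit vector $e$, consider the unit vectors $\omega$ such that $|\omega-e|<\theta$ and $|L\omega|>|Le|/2$ for all $L$ with $Le\ne0$. These open sets cover the sphere. A finite subcover gives $\gamma>0$ such that every $x\neq0$ has a unit vector $e$ with $|e-x/|x||\le\theta$ and, for each $L$,
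$$Le=0\quad\text{or}\quad|Lx|\ge\gamma|x|.$$

It suffices to prove (4.1) for each factor $g(Lx-R)$. If $Le=0$, the difference vanishes. If $|v|>\gamma|x|/4$, we use the boundedness of $g$. In the remaining case, for large $|x|$, we have $|Ly-R|\ge\gamma|x|/3$ for all $y$ on the segment joining the two points. The gradient bound then applies. ∎

### 4.2 The spectral gap

Write $\mathsf P_x,\mathsf E_x$ for the diffusion with drift $b$ started at $x$. Define
$$Kf(x)=\mathsf E_x\Big[e^{-\int_0^\tau E_L(X_s)ds}f(X_\tau)\Big].$$

**Lemma 4.2.** *The kernel $K$ satisfies (Gap) with eigenvalue $\lambda=e^{-\tau E_0}$ and eigenmeasure $\pi_K\propto\psi\psi_0\,dx$. Its eigenfunction satisfies $h_K(x)\ge e^{-C(1+|x|)}$.*

*Proof.* Girsanov's theorem, Itô's formula and the Feynman–Kac formula give $K=\psi^{-1}e^{-\tau H}\psi$. Itô's formula applies to $\phi$ because, under Wiener measure, each interparticle distance is a multiple of a three-dimensional Bessel process. If the diffusion is killed on leaving a ball $D$, the same identity holds with the Dirichlet operator $H_D$.

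Coulomb potentials belong to the Kato class. Hence $e^{-\tau H}$ has a positive, jointly continuous kernel with a Gaussian upper bound [Si]. Since $\phi$ is Lipschitz, the same is true of $K$. By Arzelà–Ascoli, $\mathbf 1_{\{|x|\le R\}}K^n$ is compact for all $R$ and all $n\ge1$. The essential spectral radius therefore satisfies
$$r_{\rm ess}(K)^n\le\limsup_{|x|\to\infty}K^n1(x).\tag{4.2}$$

By (J3), we can pick $\sigma$ with $E_0<\sigma<\inf\sigma_{\rm ess}(H-\frac12|\nabla\chi|^2)$. By Persson's theorem [Pe, Ag], $H-\frac12|\nabla\chi|^2\ge\sigma$ as a quadratic form on functions supported outside some fixed ball.

Let $t=n\tau$, and let $D$ be the ball of radius $t^2$ about $x$. For large $|x|$, it is disjoint from that fixed ball. The function $w_s=e^\chi e^{-sH_D}(\psi\mathbf 1_D)$ satisfies Agmon's identity, in the sense of forms:
$$\frac d{ds}\|w_s\|_{L^2}^2=-2\big\langle w_s,\big(H_D-\tfrac12|\nabla\chi|^2\big)w_s\big\rangle\le-2\sigma\|w_s\|_{L^2}^2 .$$
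Since $\phi-\chi$ is bounded, the function $g=\psi^{-1}e^{-(t-\tau)H_D}(\psi\mathbf 1_D)$ satisfies $\|g\|_{L^2}\le Ct^de^{-\sigma t}$.

The paths that stay in $D$ contribute at most $Kg(x)\le C\|g\|_{L^2}$ to $K^n1(x)$. Since $b$ is bounded and $E_L\ge0$, the other paths contribute at most $Ce^{-ct^3}$. Letting $n\to\infty$ in (4.2) gives $r_{\rm ess}(K)\le e^{-\tau\sigma}$.

The finite measure $\psi\psi_0\,dx$ is an eigenmeasure of $K$ with eigenvalue $e^{-\tau E_0}>e^{-\tau\sigma}$. So Lemma 3.1 applies. Integrating (Gap) against this measure identifies $\lambda$ and $\pi_K$.

Finally, $h_K$ is continuous and positive. Let $n=\lceil|x|\rceil+1$. Brownian motion started at $x$ lies in the unit ball at time $n\tau$ with probability at least $e^{-Cn}$. Since $b$ is bounded, Girsanov's theorem and Cauchy–Schwarz give the same bound under $\mathsf P_x$, with another $C$. Since $E_L$ is bounded, $h_K(x)=\lambda^{-n}K^nh_K(x)\ge e^{-Cn}$. ∎

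For a function $f$ of a path segment, let $\hat f(x)=\mathsf E_xf(X|_{[0,\tau]})$. Then $Q^nf(\omega)=G(\omega)\,(K^{n-1}\hat f)(\omega_\tau)$. Hence $Q$ satisfies (Gap), with
$$h(\omega)=\lambda^{-1}G(\omega)\,h_K(\omega_\tau),\qquad\pi(f)=\pi_K(\hat f).\tag{4.3}$$

### 4.3 Confinement of the population

Let $D_n=\max_i|X_n^i|$, $T=\lceil\log^2N\rceil$ and $V_n=\exp(D_n/(2T))$.

**Proposition 4.3.** *For large $N$, $\ \sup_n\mathbb EV_n\le C\exp(N^{3/4}/T)$.*

*Proof.* Start from arbitrary fixed positions $y_1,\dots,y_N\in\mathbb R^d$ and run $T$ generations. Put $t=T\tau$. All $o(1)$ terms below are as $N\to\infty$, uniformly in the starting positions.

Each segment $\xi_k^i$ with $k<T$ descends from one of the $y_j$, which we call its *root*. Let $\Xi$ be the largest distance between a point of one of these segments and the root of that segment.

**Step 1: a speed bound.** Let $s_k^i$ be the sum of $\sup_{s\le\tau}|\omega_s-\omega_0|$ over the segment $\xi_k^i$ and its ancestral segments. Put $S_k=\sum_ie^{s_k^i}$.

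The expected number of children of a segment is at most $1/\inf G$, and the drift is bounded. Hence $\mathbb ES_0\le CN$ and $\mathbb ES_{k+1}\le C\,\mathbb ES_k$. Since $e^\Xi\le\sum_{k<T}S_k$ and $N\le e^T$, there is a constant $c_1$ with $\mathbb Ee^\Xi\le e^{c_1T}$. Consequently,
$$\mathbb Ee^{\Xi/T}\le e^{c_1},\qquad\mathbb E\,\Xi^2\le CT^2,\qquad\mathbb P\big(\Xi>(c_1+1)T\big)\le e^{-T}.\tag{4.4}$$
Fix $\theta>0$ with $\theta\|b\|\le\kappa/8$ and $\theta(c_1+1)\le\kappa\tau/8$.

**Step 2: a frozen system.** Call $y_j$ *far* if $|y_j|\ge N^{3/4}$. For a far root, let $e_j$ be given by Lemma 4.1, and let $\Pi_j$ be the orthogonal projection onto $e_j^\perp$.

Define a second particle system, with law $\tilde{\mathbb P}$. In it, segments with far root $y_j$ use the drift and local energy
$$\tilde b_j(x)=b\big(y_j+\Pi_j(x-y_j)\big),\qquad\tilde E_j(x)=E_L\big(y_j+\Pi_j(x-y_j)\big).$$
All other segments use $b$ and $E_L$. We regard $\mathbb P$ and $\tilde{\mathbb P}$ as laws of all the segments and all the choices of parents.

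Suppose that $X_T^i$ has a far root $y_j$, and let $\omega^i:[0,t]\to\mathbb R^d$ be its ancestral path. Put
$$\beta^i=e_j\cdot\Big(X_T^i-y_j-\int_0^t\tilde b_j(\omega^i_s)\,ds\Big).$$

In the frozen system, neither the drift nor the weight of a segment with far root $y_j$ depends on its $e_j$-coordinate. We can therefore construct this system in two stages. First generate the $e_j^\perp$-coordinates of these segments, all the other segments, and the whole genealogy. Then generate the $e_j$-coordinates, using a new independent Brownian motion for each segment. This gives the law $\tilde{\mathbb P}$, by uniqueness in law for equations with bounded measurable drift.

Given the first stage, each $\beta^i$ has law $\mathcal N(0,t)$. Hence
$$\tilde{\mathbb P}\big(\beta^i>\kappa t/8\text{ for some }i\big)\le Ne^{-\kappa^2t/128}=o(1).\tag{4.5}$$

**Step 3: the two systems are close.** By (4.1), along every segment the true and frozen coefficients differ by at most $C\,\Xi N^{-3/4}$. We bound the relative entropy of $\mathbb P$ with respect to $\tilde{\mathbb P}$ by the chain rule.

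By Girsanov's theorem, a segment with far root $y_j$ contributes
$$\tfrac12\,\mathbb E\int_0^\tau|b-\tilde b_j|^2(\xi_k^i(s))\,ds\le CN^{-3/2}\,\mathbb E\,\Xi^2 .$$
The other segments contribute nothing.

For a choice of parent, the two probability vectors satisfy $\tilde p_l\propto p_le^{a_l}$, where $|a_l|\le C\,\Xi N^{-3/4}$. Hoeffding's lemma gives
$$\sum_lp_l\log\frac{p_l}{\tilde p_l}=\log\sum_lp_le^{a_l}-\sum_lp_la_l\le\tfrac12\max_la_l^2 .$$

There are $NT$ segments and $NT$ choices of parent. By (4.4),
$$\operatorname{Ent}(\mathbb P\,|\,\tilde{\mathbb P})\le C\,NT\cdot N^{-3/2}\,\mathbb E\,\Xi^2\le CT^3N^{-1/2}=o(1).$$
Let $\mathcal A$ be the event that $\Xi\le(c_1+1)T$ and that $\beta^i\le\kappa t/8$ for every $i$ with a far root. By Pinsker's inequality, (4.4) and (4.5), we get $\mathbb P(\mathcal A^c)=o(1)$.

**Step 4: inward drift.** Work on $\mathcal A$. Suppose that $X_T^i=y_j+v$ has a far root $y_j$. Each value $\tilde b_j(\omega_s^i)$ equals $b(x)$ for some $x$ with $|x-y_j|\le\Xi$. For such $x$, we have $|e_j-x/|x||\le\theta+o(1)$. Lemma 4.1 then gives $e_j\cdot b(x)\le-3\kappa/4$ for large $N$.

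It follows that $e_j\cdot v\le-5\kappa t/8$. Therefore
$$|X_T^i|\le|y_j|+e_j\cdot v+\theta|v|+\frac{|v|^2}{2|y_j|}\le|y_j|-\frac{\kappa t}4 .$$
Every other walker satisfies $|X_T^i|\le N^{3/4}+(c_1+1)T$. So if $D_0\ge2N^{3/4}$, then $D_T\le D_0-\kappa t/4$ on $\mathcal A$.

We always have $D_k\le D_0+\Xi$ for $k\le T$. By Cauchy–Schwarz and (4.4), when $D_0\ge2N^{3/4}$ and $N$ is large,
$$\mathbb EV_T\le V_0\Big(e^{-\kappa\tau/8}+\big(e^{c_1}\mathbb P(\mathcal A^c)\big)^{1/2}\Big)\le e^{-\kappa\tau/9}\,V_0 .$$
For every starting configuration, (4.4) also gives $\mathbb EV_k\le e^{c_1/2}V_0$ for $k\le T$.

Now return to the random initial condition. By the Markov property,
$$\mathbb EV_{n+T}\le e^{-\kappa\tau/9}\,\mathbb EV_n+C\exp(N^{3/4}/T).$$
The exponential moment of the initial law gives $\mathbb EV_k\le CN$ for $k\le T$. The proposition follows by iteration. ∎

### 4.4 Conclusion

By (4.3) and Lemma 4.2, if the population is lost at time $n$, then all end points have norm at least $cN$. Thus $D_{n+1}\ge cN$. Proposition 4.3 and Markov's inequality give $\ell_N\le C\exp(-cN/\log^2N)$.

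Apply Theorem A to the bounded function $f(\omega)=E_L(\omega_0)$. Since $\psi\in H^2(\mathbb R^d)$, which is the domain of $H$,
$$\pi(f)=\pi_K(E_L)=\frac{\langle\psi_0,H\psi\rangle}{\langle\psi_0,\psi\rangle}=E_0 .$$
Together with $|\eta_n(f)-\pi(f)|\le Cr^n$, this proves Theorem B. ∎

## 5. Proof of Theorem C

Write $\xi_{n+1}^i=A\hat\xi_n^i+Z_{n+1}^i$. Here the $\hat\xi_n^i$ are the selected parents, and the $Z_n^i$ are i.i.d. $\mathcal N(0,B)$. Put $z_n=\max_i|Z_n^i|$.

Since $G$ vanishes at infinity, $Q$ is compact by Arzelà–Ascoli. Its spectral radius is positive, because $Q\mathbf 1_D\ge c\mathbf 1_D$ for the unit ball $D$. Lemma 3.1 therefore gives (Gap).

From $h=\lambda^{-1}G\,Ph$ we obtain
$$c\,e^{-U(x)-C|x|^2}\le h(x)\le Ce^{-U(x)} .$$
So almost sure escape implies $\ell_N=1$. Choose $q\ge2$ with $U\le C(1+|x|^q)$. For large $N$, the lower bound gives
$$\ell_N\le\sup_n\mathbb P\big(\min_i|\xi_n^i|\ge cN^{1/q}\big).\tag{5.1}$$

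### 5.1 Proof of (a)

Choose a norm and $\theta\in(0,1)$ with $|Ax|_*\le\theta|x|_*$. Let $D_n=\max_i|\xi_n^i|_*$. Whichever parents are selected, $D_{n+1}\le\theta D_n+Cz_{n+1}$.

Thus $D_n$ is bounded by a convex combination of $D_0$ and the variables $Cz_k/(1-\theta)$, $1\le k\le n$. By convexity, $\sup_n\mathbb Ee^{cD_n^2}\le CN$ for small $c$. Now (5.1) gives $\ell_N\le CN\exp(-cN^{2/q})$. For harmonic wells we can take $q=2$. ∎

### 5.2 Proof of (c)

Here the confinement comes from selection. Let $|U^{1/\alpha}-\varrho|\le a$, and let $N$ be large. Put
$$m_*=(3+\log N)^{1/(\alpha-1)},\qquad m_n=\max\big\{m_*,\ \min_i\varrho(\xi_n^i)\big\}.$$

Condition on $\mathcal F_n$, and write $m=m_n$. Some walker has $U\le(m+a)^\alpha$. For $t\ge0$, a walker with $\varrho>m+2a+1+t$ has
$$U\ge(m+a+1+t)^\alpha\ge(m+a)^\alpha+(1+t)m^{\alpha-1}.$$
Hence
$$\mathbb P\big(\varrho(\hat\xi_n^i)>m+2a+1+t\mid\mathcal F_n\big)\le Ne^{-(1+t)m^{\alpha-1}}\le e^{-3(1+t)}.\tag{5.2}$$
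Since $\varrho$ is Lipschitz and $\varrho(Ax)\le\varrho(x)$, it follows that
$$\mathbb E\big[e^{2(\varrho(\xi_{n+1}^i)-m)}\mid\mathcal F_n\big]\le C.\tag{5.3}$$

By (5.2), with conditional probability at least $1-e^{-3}$, the point $y=A\hat\xi_n^i$ satisfies $\varrho(y)\le m+2a+1$. In that case the point
$$y'=\frac{m-2}{m+2a+1}\,y$$
satisfies $\varrho(y')\le m-2$ and $|y-y'|\le C$. Moreover, $\varrho\le m-1$ on a ball of fixed radius about $y'$.

So each new walker independently has $\varrho\le m-1$ with probability at least some $p_0>0$, which depends neither on $N$ nor on $m$. By (5.3) and Cauchy–Schwarz,
$$\mathbb E[e^{m_{n+1}}\mid\mathcal F_n]\le e^{m_*}+e^{m-1}+C(1-p_0)^{N/2}e^m\le e^{m_*}+\tfrac12e^{m_n}.$$
Thus $\sup_n\mathbb Ee^{m_n}\le Ce^{m_*}$. By (5.1), $\ell_N\le C\exp(m_*-cN^{1/q})$. Since $m_*$ is polylogarithmic in $N$, DMC is optimal. ∎

### 5.3 Test functions of polynomial growth

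Let $f$ have polynomial growth, and let $p\ge2$. In the cases stated, $Qf$ and $Q|f|^p$ are bounded. At $n=0$ the walkers are i.i.d., so the bound is standard.

For $n\ge1$, recall that $\eta_{n-1}(G)\ge c$. Let $\mathcal G=\{\eta_{n-1}^N(G)\ge\frac12\eta_{n-1}(G)\}$. By Theorem A(a), $\mathbb P(\mathcal G^c)$ decays faster than any power of $N$, uniformly in $n$.

On $\mathcal G$ we have $\mu_n(|f|^p)\le C$. The Marcinkiewicz–Zygmund inequality gives $\|\mathbf 1_{\mathcal G}(\eta_n^N-\mu_n)(f)\|_p\le CN^{-1/2}$. Also, on $\mathcal G$,
$$|\mu_n(f)-\eta_n(f)|\le C|(\eta^N_{n-1}-\eta_{n-1})(Qf)|+C|(\eta^N_{n-1}-\eta_{n-1})(G)|,$$
and (1.1) applies to the right side.

On $\mathcal G^c$ we use Cauchy–Schwarz. This suffices because the estimates of §5.1 and §5.2, including (5.3), give $\sup_n\mathbb E|\xi_n^1|^k\le C_kN$ for every $k$. ∎

### 5.4 A criterion for escape, and the proof of (b)

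Fix $N$. Suppose there is a nonempty open set $O\subset\mathbb R^d$ such that escape has probability at least $\frac12$ from every configuration in $O^N$. We claim that escape is then almost sure.

Indeed, suppose that some walker has norm at most $L$. With probability at least $c_{L,N}>0$, it is selected $N$ times and all its children land in $O$. So, on the event of no escape, $\mathbb P(\text{escape}\mid\mathcal F_n)$ does not tend to $0$. By Lévy's zero–one law, that event is null.

For (b), take $v\in\mathbb C^d$ with $|v|=1$, $v'A=\zeta v'$ and $|\zeta|>1$. The quantity $m_n=\min_i|v'\xi_n^i|$ satisfies $m_{n+1}\ge|\zeta|m_n-z_{n+1}$. Therefore
$$m_n\ge|\zeta|^n\Big(m_0-\sum_{k\ge1}|\zeta|^{-k}z_k\Big).$$
The series is almost surely finite. Hence $O=\{x:|v'x|>L\}$ works for large $L$. ∎

### 5.5 Proof of (d)

The case $S=I$ follows from (c). Let $S=ss'+\sigma I$. The idea is that, far from the origin, selection keeps only the best walker. This improves the second coordinate at the expense of the first. The map $A$ then cancels the improvement, while the loss accumulates.

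Put $\Lambda(x)=x_1-3|x_2|$. This function is $4$-Lipschitz, superadditive and invariant under $A$. On the cone $\mathcal C=\{\Lambda>0\}$ we have $s\cdot x\ge|x|/4$.

For $u\ne0$, let $\zeta(u)$ be the vector that minimises $u\cdot Z$ among $N$ independent $\mathcal N(0,B)$ vectors. Gaussian regression gives
$$\mathbb E\zeta(u)=-c_N\frac{Bu}{\sqrt{u'Bu}},\qquad\text{so that}\qquad\mathbb E\zeta(s)=\frac{c_N}{\sqrt5}\,(1,-3)' .$$
Here $c_N>0$ is the expected maximum of $N\ge2$ independent standard normal variables.

As $\sigma\to0$, the direction of $Sx$ tends to that of $s$, uniformly on $\mathcal C$. So for all small $\sigma$,
$$|\mathbb E\zeta(Sx)-\mathbb E\zeta(s)|\le c_N/20\qquad\text{for all } x\in\mathcal C,\ N\ge2.\tag{5.4}$$
Fix such a $\sigma$, fix $N\ge2$, and let $T$ be an even integer. Put $m_n=\min_i\Lambda(\hat\xi_n^i)$. Then $m_{n+1}\ge m_n-4z_{n+1}$.

We study the first $T+1$ steps as $m_0\to\infty$. All limits below are uniform in the starting configuration.

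As $|y|\to\infty$, every limit law of $(U(y+Z)-U(y))/|Sy|$ is a nondegenerate Gaussian. Hence, for each $L$,
$$\sup_{t\in\mathbb R}\mathbb P\big(|U(y+Z)-t|\le L\big)\to0 .$$
The values $U(\xi_k^i)$ are independent given the parents, so their pairwise gaps tend to infinity in probability. Let $y_k$ be the walker at time $k$ with the smallest value of $U$. With probability tending to one, $\hat\xi_k^i=y_k$ for all $i$ and all $1\le k\le T+1$, and also $y_1\in\mathcal C$.

On this event, $y_{k+1}-Ay_k$ minimises $SAy_k\cdot Z+U(Z)$ among the $Z_{k+1}^i$. Moreover, $Ay_k-A^ky_1$ is bounded in probability, while $|y_1|\to\infty$ in probability. Let $\zeta_k$ be the vector that minimises $SA^ky_1\cdot Z$ among the $Z^i_{k+1}$. It follows that, with probability tending to one, $y_{k+1}=Ay_k+\zeta_k$ for all $1\le k\le T$. In that case
$$m_{T+1}-m_0\ge-4z_1+\Lambda\Big(\sum_{k=1}^TA^{T-k}\zeta_k\Big).\tag{5.5}$$

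Given $y_1$, the $\zeta_k$ are independent, and $\zeta_k$ has the law of $\zeta(SA^ky_1)$. Since $T$ is even,
$$\sum_{k=1}^TA^{T-k}\,\mathbb E\zeta(s)=\big(Tc_N/\sqrt5,\ 0\big)' .$$
By (5.4), the expectation of the right side of (5.5) is at least
$$Tc_N\Big(\frac1{\sqrt5}-\frac15\Big)-C_N\sqrt T-o(1).$$
Fix $T$ so large that the first two terms add up to more than $2$.

Let $\Theta=4\sum_{k=1}^{T+1}z_k$ and $\Gamma=\min(m_{T+1}-m_0,\Theta)$. Both $\Gamma$ and the right side of (5.5) are bounded in absolute value by $\Theta$. The law of $\Theta$ has Gaussian tails and does not depend on the starting configuration.

Hence there is $m^*$ such that $\mathbb E\Gamma\ge1$ whenever $m_0\ge m^*$. A Taylor expansion then gives $a\in(0,1)$ such that
$$\mathbb Ee^{-a(m_{T+1}-m_0)}\le\mathbb Ee^{-a\Gamma}\le1-a/2\qquad\text{whenever }m_0\ge m^*.$$

Consider the process $(1-a/2)^{-k}\exp(-a\,m_{k(T+1)})$, stopped when $m_{k(T+1)}<m^*$. It is a positive supermartingale. If $m_0>m^*+1/a$, it is never stopped with probability at least $1-e^{-1}>\frac12$.

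On that event the process is almost surely bounded, so $m_{k(T+1)}$ grows at least linearly in $k$. Since $z_n=o(n)$ almost surely, the walkers escape. The criterion of §5.4 now applies with $O=\{\Lambda>m^*+1/a\}$. ∎
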